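\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt,heightrounded]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\volm}{\operatorname{Vol}_{M}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\irr}{\mathrm{irr}}
\allowdisplaybreaks

\title[The joint limit of the MBO scheme]{Large data limit of the MBO scheme for data clustering: the joint limit under optimal scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

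\begin{document}

\begin{abstract}
We find the limit of the thresholding energies of the graph MBO scheme when the number $n$ of data points diverges and the step size $h_n$ vanishes at the same time. The data are sampled from a closed manifold of dimension $k\ge2$ and interact on a length scale $\epsilon_n\to0$. If $n\epsilon_n^k\to\infty$, then almost surely, for every sequence $h_n\to0$, the multiclass energies divided by an explicit function of $h_n/\epsilon_n^2$ $\Gamma$-converge to a weighted optimal partition energy, and sequences of bounded energy are precompact. The condition $n\epsilon_n^k\to\infty$ allows disconnected graphs, and we show that it is necessary. The joint limit equals the iterated limit exactly when $h_n\gg\epsilon_n^2$. This answers a question of Laux and Lelmi.

\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 49J45 (primary), 49Q20, 60D05, 35R02, 53Z50.
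\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The scheme of Merriman, Bence and Osher~\cite{MBO} moves an interface by alternating diffusion and thresholding. Bertozzi and her collaborators~\cite{MKB,GGOB} turned it into a clustering method by running it on a similarity graph. The vertices of this graph are $n$ data points, and two of them interact if their distance is of order $\epsilon_n$. For two classes, a graph Laplacian $\Delta_n$ and a step size $h>0$, one iteration acts on a labeling $\chi$ with values in $\{0,1\}$ as follows.
\begin{enumerate}
\item \textbf{Diffusion}. Compute $e^{-h\Delta_n}\chi$.
\item \textbf{Thresholding}. Replace $\chi$ by the indicator of $\{e^{-h\Delta_n}\chi\ge\frac12\}$.
\end{enumerate}
Esedo\={g}lu and Otto~\cite{EO} discovered that such an iteration is a descent step for the thresholding energy
\[
\frac1{\sqrt h}\langle 1-\chi,e^{-h\Delta_n}\chi\rangle .
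\]
To know what the algorithm optimizes on a large dataset, one needs the $\Gamma$-limit of this energy.

Laux and Lelmi~\cite{LL} computed an iterated limit for data drawn from a density $\rho$ on a closed $k$-dimensional manifold. For fixed $h$, and under the condition $n\epsilon_n^{k+2}/\log n\to\infty$, they showed that the graph energies converge to a nonlocal energy on the manifold. They then showed that the latter converges to a weighted perimeter as $h\downarrow0$, extending the Euclidean results of~\cite{AB,MPPP,EO}. In a computation, however, the step size is chosen together with the graph. Whether the two limits can be taken jointly is left open in~\cite[Section 5.1]{LL}.

Several later works are related to this question. Laux and Ullrich~\cite{LU} obtained the limit at fixed $h$ under the weaker condition $n\epsilon_n^k/\log n\to\infty$. Kr\"amer and Laux~\cite{KL} and Kr\"amer~\cite{Kr} studied the two limits separately for the volume-preserving scheme. A joint limit for the dynamics, rather than the energies, is proved in~\cite{LL2} for two classes and step sizes larger than a negative power of $\log n$. For graph cuts, which correspond to infinitesimal step sizes, consistency above the connectivity threshold is due to Garc\'ia Trillos and Slep\v{c}ev~\cite{GTS} and to M\"uller and Penrose~\cite{MP}. On Poisson clouds of bounded mean degree, cut and Dirichlet energies have been treated by homogenization~\cite{BP,BC,Ca,AV}, with effective coefficients that are not explicit. We know of no earlier proof of the joint $\Gamma$-limit.

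In this paper we prove it for any number of classes and for \emph{every} sequence $h_n\to0$, assuming only that $\epsilon_n\to0$ and
\[
n\epsilon_n^k\to\infty .
\]
The step size enters the limit through an explicit surface tension $\Theta(h_n/\epsilon_n^2)$. The function $\Theta$ increases strictly to the constant of the iterated limit, so the two limits agree if and only if $h_n\gg\epsilon_n^2$. We also prove that the condition on $\epsilon_n$ is necessary, for every kernel, and that it suffices for the limit at fixed $h$.

The proof has three ingredients. The first is a lower bound that needs no estimate on the heat kernel. For $v_t=e^{-t\Delta_n}\chi$, the energy equals $h^{-1/2}\langle v_{h/2},1-v_{h/2}\rangle$. We interpolate between $0$ and $\lambda(1-\lambda)$ by a family of concave functions and differentiate along the flow. This writes the energy as a time average of Modica--Mortola energies~\cite{Mo} of $v_t$, each of which dominates a graph total variation. The family is the Gaussian noise sensitivity of half-spaces, and with this choice no constant is lost. We borrow it from the semigroup proof of Borell's inequality by Mossel and Neeman~\cite{MN}. See also~\cite{BL,Ne}, where perimeter and heat flow are compared through pointwise gradient estimates, which are not available here.

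The second ingredient deals with sparse graphs. If $n\epsilon_n^k\ll\log n$, the cloud has holes much larger than $\epsilon_n$, and the $\infty$-transport maps of~\cite{GTS} move points too far to be of use. Randomness has to enter, in view of the deterministic counterexamples in~\cite{MvG}. We erase small droplets scale by scale, and show by a counting argument of Peierls type that the remaining interface has only a small part in the atypical region. The argument is in the spirit of the bounds for greedy lattice animals~\cite{CGGK} and of the use of percolation in~\cite{BP,BC}.

The third ingredient gives the upper bound. The forward-backward martingale decomposition of Lyons and Zheng~\cite{LZ} removes the drift of the random walk on the graph. We therefore do not need pointwise convergence of $\Delta_n$, which is the origin of the exponent $k+2$ in~\cite{LL}.

\medskip

Section~\ref{sec:scheme} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:ssl} applies them to semi-supervised learning, and Section~\ref{sec:disc} discusses monotonicity in $h$ and the scope of the results. The tools are collected in Section~\ref{sec:prelim}, and the proofs are given in Section~\ref{sec:proofs}.

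\section{The MBO scheme for data clustering}\label{sec:scheme}

We use the normalizations of~\cite{LL}. Let $V_n=\{X_1,\dots,X_n\}\subset\R^d$. Given a profile $\eta$ and a length scale $\epsilon_n>0$, the weights, degrees and transition probabilities are
\begin{gather*}
w_n(x,y)=\frac{\one_{x\ne y}}{\epsilon_n^k}\,\eta\Big(\frac{|x-y|}{\epsilon_n}\Big),\\
d_n(x)=\frac1n\sum_{y\in V_n}w_n(x,y),\qquad q_n(x,y)=\frac{w_n(x,y)}{n\,d_n(x)}.
\end{gather*}
If $d_n(x)=0$ we put $q_n(x,y)=\one_{x=y}$. Such vertices carry no energy. The inner product and the random walk Laplacian are
\[
\langle f,g\rangle_n=\frac1n\sum_{x}d_n(x)f(x)g(x),\qquad
\Delta_nf(x)=\frac1{\epsilon_n^2}\sum_yq_n(x,y)\big(f(x)-f(y)\big).
\]
Let $P\ge2$ be the number of classes and let $\sigma\in\R^{P\times P}$. We write $\mathcal M_n$ for the set of maps $u:V_n\to[0,1]^P$ with $\sum_iu^i=1$. A \emph{clustering} is an element of $\mathcal M_n$ with values in $\{0,1\}^P$.

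\begin{algorithm}[MBO scheme]
Starting from a clustering $\chi$, repeat the following two steps.
\begin{enumerate}
\item \textbf{Diffusion}. Compute $\phi^i=\sum_j\sigma_{ij}e^{-h\Delta_n}\chi^j$ for $1\le i\le P$.
\item \textbf{Thresholding}. Move each vertex $x$ to a class $i$ that minimizes $\phi^i(x)$.
\end{enumerate}
\end{algorithm}

The associated thresholding energy is
\[
E_n^h(u)=\frac1{\sqrt h}\sum_{i,j=1}^P\sigma_{ij}\langle u^i,e^{-h\Delta_n}u^j\rangle_n,\qquad u\in\mathcal M_n .
\]
It does not increase along the iteration if $\sigma$ is symmetric and negative semidefinite on $(1,\dots,1)^\perp$, see~\cite{EO}. Our results do not need this sign condition.

\section{Main results}\label{sec:main}

The following assumptions hold throughout.
\begin{enumerate}[({A}1)]
\item $M\subset\R^d$ is a smooth compact submanifold without boundary, of dimension $k\ge2$. The points $X_1,X_2,\dots$ are independent with law $\nu=\rho\volm$, where $\rho$ is continuous and positive.
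\item $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing and $0<\int_{\R^k}\eta(|z|)|z|^2dz<\infty$.
\item $\sigma_{ii}=0$, $\sigma_{ij}=\sigma_{ji}>0$ for $i\neq j$, and $\sigma_{ij}\le\sigma_{il}+\sigma_{lj}$ for all $i,j,l$.
\item $\epsilon_n>0$ is a deterministic sequence that tends to zero.
\end{enumerate}
We set $\kappa=C_2/(2C_1)$, where
\[
C_1=\int_{\R^k}\eta(|z|)\,dz,\quad C_2=\int_{\R^k}\eta(|z|)z_1^2\,dz,\quad C_3=\int_{\R^k}\eta(|z|)|z_1|\,dz .
\]
Let $\mathcal M$ be the set of measurable $u:M\to[0,1]^P$ with $\sum_iu^i=1$. If $u\in\mathcal M$ belongs to $BV(M,\{0,1\}^P)$, let $\Sigma_{ij}=\partial^*\{u^i=1\}\cap\partial^*\{u^j=1\}$ and
\[
E(u)=\frac1{\sqrt\pi}\sum_{i,j=1}^P\sigma_{ij}\int_{\Sigma_{ij}}\rho^2\,d\Hm^{k-1}.
\]
For all other $u\in\mathcal M$ let $E(u)=+\infty$. The iterated limit found in~\cite{LL} is $\sqrt{C_1C_2/2}\,E$.

For $\tau>0$ we define the surface tension
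\begin{equation}\label{eq:Theta}
\Theta(\tau)=\frac{C_1}{\sqrt\pi}\int_0^\infty\frac{1-e^{-\tau\mathsf a(\xi/\sqrt\tau)}}{\xi^2}\,d\xi,\quad
\mathsf a(\xi)=\int_{\R^k}\frac{\eta(|z|)}{C_1}(1-\cos\xi z_1)\,dz .
\end{equation}
By Lemma~\ref{lem:Theta} below, $\Theta$ is continuous and strictly increasing, and
\begin{equation}\label{eq:Thetalim}
\lim_{\tau\downarrow0}\frac{\Theta(\tau)}{\sqrt\tau}=\frac{\sqrt\pi}2C_3,\qquad
\Theta(\infty):=\lim_{\tau\to\infty}\Theta(\tau)=\sqrt{\frac{C_1C_2}2}.
\end{equation}
Strong and weak convergence in $TL^1(M)$ are recalled in Section~\ref{sec:TL}.

\begin{theorem}[Discrete to local $\Gamma$-convergence]\label{thm:main}
Assume that
\begin{equation}\label{eq:scaling}
\lim_{n\to\infty}n\epsilon_n^k=\infty .
\end{equation}
Then almost surely, for every sequence of step sizes $h_n\to0$, the energies
\[
\mathcal E_n:=\frac{E_n^{h_n}}{\Theta(h_n/\epsilon_n^2)}
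\]
have the following properties.
\begin{enumerate}[(i)]
\item If $u_n\in\mathcal M_n$ and $\sup_n\mathcal E_n(u_n)<\infty$, then $(u_n)$ is precompact in $TL^1(M)$.
\item If $u_n\in\mathcal M_n$ and $u_n\to u$ in $TL^1(M)$, then $\liminf_n\mathcal E_n(u_n)\ge E(u)$.
\item If $E(u)<\infty$, there are clusterings $u_n\to u$ in $TL^1(M)$ with $\mathcal E_n(u_n)\to E(u)$.
\end{enumerate}
In particular, $\mathcal E_n$ $\Gamma$-converges to $E$ in $TL^1(M)$.
\end{theorem}

Together with the properties of $\Theta$, this describes all regimes.

\begin{corollary}\label{cor:regimes}
Assume~\eqref{eq:scaling}. Almost surely, the following holds for all $h_n\to0$.
\begin{enumerate}[(i)]
\item $E_n^{h_n}$ $\Gamma$-converges to $\sqrt{C_1C_2/2}\,E$ if and only if $h_n/\epsilon_n^2\to\infty$.
\item If $h_n/\epsilon_n^2\to\tau\in(0,\infty)$, then $E_n^{h_n}$ $\Gamma$-converges to $\Theta(\tau)E$.
\item If $h_n/\epsilon_n^2\to0$, then $\epsilon_nh_n^{-1/2}E_n^{h_n}$ $\Gamma$-converges to $\frac{\sqrt\pi}2C_3E$.
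\end{enumerate}
\end{corollary}

The next result covers step sizes that do not vanish, and extends~\cite[Theorem 1]{LL} to the range~\eqref{eq:scaling}. Let $\Delta_{\rho^2}$ be the nonnegative self-adjoint operator on $L^2(\rho^2\volm)$ given by the form $\int_M|\nabla f|^2\rho^2d\volm$ on $H^1(M)$, and let
\[
E_h(u)=\frac1{\sqrt h}\sum_{i,j=1}^P\sigma_{ij}\int_Mu^i\,e^{-h\Delta_{\rho^2}}u^j\,\rho^2d\volm,\qquad u\in\mathcal M .
\]

\begin{theorem}[Discrete to nonlocal convergence]\label{thm:nonlocal}
Assume~\eqref{eq:scaling}. Almost surely, the following holds whenever $h_n\to h\in(0,\infty)$. If $f_n:V_n\to[0,1]$ converges weakly to $f$, then $e^{-h_n\Delta_n}f_n\to e^{-\kappa h\Delta_{\rho^2}}f$ strongly in $TL^1(M)$. If $u_n\in\mathcal M_n$ converges weakly to $u$, then
\[
\lim_{n\to\infty}E_n^{h_n}(u_n)=\sqrt{\frac{C_1C_2}2}\,E_{\kappa h}(u).
\]
\end{theorem}

Finally, the conclusion of Theorem~\ref{thm:main} is equivalent to~\eqref{eq:scaling}.

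\begin{theorem}[Optimality of the scaling]\label{thm:sharp}
Assume that $\liminf_nn\epsilon_n^k<\infty$. Then almost surely, item~(ii) of Theorem~\ref{thm:main} fails for every sequence with $h_n/\epsilon_n^2\to0$. If $\eta$ has compact support, then almost surely item~(i) fails for every sequence $h_n$.
\end{theorem}

\section{Semi-supervised learning}\label{sec:ssl}

Known labels can be fed into the scheme by shifting the thresholds. This adds a linear term to the energy, see~\cite[Section 4]{LL}, where suitable forcing terms are constructed by Lipschitz learning. Theorem~\ref{thm:main} shows that the forcing should be scaled with the surface tension.

\begin{corollary}
Assume~\eqref{eq:scaling}. Almost surely the following holds. Let $h_n\to0$, let $f_n:V_n\to\R^P$ be uniformly bounded and converge weakly to $f$, and let $u_n$ minimize
\[
E_n^{h_n}(u)-\Theta(h_n/\epsilon_n^2)\sum_i\langle f_n^i,u^i\rangle_n
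\]
over $\mathcal M_n$, or over all clusterings. Then $(u_n)$ is precompact in $TL^1(M)$, and every limit point minimizes $E(u)-C_1\sum_i\int_Mf^iu^i\rho^2d\volm$ over $\mathcal M$.
\end{corollary}

\begin{proof}
Divide by $\Theta(h_n/\epsilon_n^2)$. The linear term is then bounded, and by~\eqref{eq:degrees} below it converges along strongly convergent sequences. Comparison with a constant clustering bounds $\mathcal E_n(u_n)$. Items (i)--(iii) of Theorem~\ref{thm:main} now give the claim.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Monotonicity}
The route to the joint limit proposed in~\cite{LL} is to show that $h\mapsto E_n^h(u)$ is at least approximately nonincreasing. It is noted there that this fails for $h\ll\epsilon_n^2$. Theorem~\ref{thm:main} shows that it fails at every fixed ratio $h/\epsilon_n^2$, however large. Indeed, let $0<\tau<\tilde\tau$ and $0<E(u)<\infty$, and let $u_n$ be a recovery sequence for $h_n=\tau\epsilon_n^2$. Then
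\[
\liminf_nE_n^{\tilde\tau\epsilon_n^2}(u_n)\ge\Theta(\tilde\tau)E(u)>\Theta(\tau)E(u)=\lim_nE_n^{\tau\epsilon_n^2}(u_n).
\]
We neither prove nor use an approximate monotonicity for $h/\epsilon_n^2\to\infty$.

\subsection{Scope}
The assumption $k\ge2$ is used for Theorems~\ref{thm:main} and~\ref{thm:nonlocal} only in Lemma~\ref{lem:clean}. If $k=1$ and $n\epsilon_n/\log n\to\infty$, then by~\eqref{eq:bernstein} there are eventually no bad vertices, that lemma holds with $A'=A$, and both theorems remain true. When $n\epsilon_n^k$ has a finite limit, we do not identify the $\Gamma$-limit; in view of~\cite{BP,BC,AV} one expects homogenized coefficients. Our results concern the energies and make no claim about the dynamics of the scheme.

\section{Preliminaries}\label{sec:prelim}

We write $\epsilon=\epsilon_n$. In any expression involving two points $x,y$ we put $z=(y-x)/\epsilon$. Constants $c,C>0$ do not depend on $n$. Let $p(z)=C_1^{-1}\lim_{t\downarrow|z|}\eta(t)$ for $z\ne0$, and $p(0)=0$. The function $p$ is lower semicontinuous on $\R^d$, it is a probability density on each tangent space, and
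\begin{equation}\label{eq:wp}
\epsilon^kw_n(x,y)\ge C_1p(z)\qquad\text{for all }x,y\in V_n .
\end{equation}
The tails of $\eta$ are controlled by the symmetric kernel
\[
H_r(x,y)=\epsilon^{-k}\eta\big((|z|-2)_+\big)\big(1+(|z|+2)^2\big)\one_{|z|\ge r-2}.
\]
Euclidean balls of radius $t$ have $\nu$-measure at most $Ct^k$, and $\sum_{m\geq 0}2^{m(k+2)}\eta(2^m)<\infty$ by (A2). Hence
\begin{equation}\label{eq:tail}
\vartheta(r):=\sup_{n,x}\int_MH_r(x,y)\,d\nu(y)<\infty,\qquad\lim_{r\to\infty}\vartheta(r)=0 .
\end{equation}
For $f\in BV(M)$ we write $Df=\mathbf n_f|Df|$. We use the structure and slicing theorems for sets of finite perimeter as in~\cite[Chapters 3 and 4]{AFP}.

\subsection{Transportation distance}\label{sec:TL}
Almost surely, the empirical measures $\nu_n=\frac1n\sum_i\delta_{X_i}$ converge weakly to $\nu$. Let $f_n:V_n\to\R$ be uniformly bounded. Following~\cite{GTS}, we say that $f_n\to f$ (strongly) in $TL^1(M)$ if
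\[
\inf_\gamma\int\big(|x-y|+|f_n(x)-f(y)|\big)\,d\gamma(x,y)\to0,
\]
where $\gamma$ ranges over the couplings of $\nu_n$ and $\nu$. Since continuous functions are dense in $L^1(\nu)$, this is equivalent to
\begin{equation}\label{eq:TL}
\int|f_n-\phi|\,d\nu_n\to\int|f-\phi|\,d\nu\qquad\text{for all }\phi\in C(M).
\end{equation}
We say that $f_n\to f$ weakly if $\int f_n\phi\,d\nu_n\to\int f\phi\,d\nu$ for all $\phi\in C(M)$. For bounded sequences these notions agree with strong and weak $TL^2$-convergence as used in~\cite{LL}. By~\eqref{eq:TL}, the product of a weakly and a strongly convergent sequence converges weakly to the product of the limits.

\subsection{The random walk}
We introduce the measures
\[
\mu_n(x)=\frac{d_n(x)}n,\qquad\omega_n(x,y)=\frac{w_n(x,y)}{n^2}=\mu_n(x)q_n(x,y),\qquad\mu=C_1\rho^2\volm,
\]
and the functionals
\begin{align*}
\TV_n(f)&=\frac1\epsilon\int|f(y)-f(x)|\,d\omega_n,\\
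\Dir_n(f)&=\langle f,\Delta_nf\rangle_n=\frac1{2\epsilon^2}\int|f(y)-f(x)|^2\,d\omega_n .
\end{align*}
Let $(Y_t)$ be the Markov chain with generator $-\Delta_n$. We write $\mathbf E_x$ for the expectation when $Y_0=x$, and $\mathbf E=\int\mathbf E_x\,d\mu_n(x)$. Under $\mathbf E$ the chain is stationary and reversible. The distribution of $(Y_0,Y_h)$ is
\begin{equation}\label{eq:poisson}
\pi_n^h(x,y)=\mu_n(x)\sum_{m\ge0}e^{-\tau}\frac{\tau^m}{m!}\,q_n^m(x,y),\qquad\tau=\frac h{\epsilon^2},
\end{equation}
where $q_n^m$ is the $m$-th matrix power.

\subsection{The surface tension}
Consider the first coordinate of a random vector in $\R^k$ with density $p$. Let $S_\tau$ be the sum of a Poisson number, with mean $\tau$, of independent copies of it.

\begin{lemma}\label{lem:Theta}
We have $\Theta(\tau)=\frac{C_1\sqrt\pi}{2\sqrt\tau}\,\mathbb E|S_\tau|$. The function $\Theta$ is continuous and strictly increasing, and it satisfies~\eqref{eq:Thetalim}.
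\end{lemma}

\begin{proof}
The formula follows from $\mathbb Ee^{i\xi S_\tau}=e^{-\tau\mathsf a(\xi)}$ and
\begin{equation}\label{eq:abs}
|t|=\frac2\pi\int_0^\infty\frac{1-\cos\xi t}{\xi^2}\,d\xi .
\end{equation}
The bounds $\tau e^{-\tau}C_3/C_1\le\mathbb E|S_\tau|\le\tau C_3/C_1$ give the first limit in~\eqref{eq:Thetalim}. We have $\mathsf a(\xi)\le\kappa\xi^2$, and $\mathsf a(\xi)/\xi^2\to\kappa$ as $\xi\to0$. Dominated convergence gives continuity and $\Theta(\infty)=C_1\sqrt\kappa$.

It remains to see that $\mathsf a(\xi)/\xi^2$ is strictly decreasing on $(0,\infty)$. The first marginal of $p$ is even and unimodal, hence a mixture of uniform laws on symmetric intervals. So it suffices that $(t-\sin t)/t^3$ is strictly decreasing, which follows from $t>3\sin t/(2+\cos t)$ for $t>0$. The difference of the two sides of this inequality vanishes at $0$ and has derivative $(1-\cos t)^2/(2+\cos t)^2$.
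\end{proof}

Given step sizes $h=h_n\to0$, we abbreviate
\[
\tau_n=h/\epsilon^2,\qquad\pi_n=\pi_n^{h},\qquad\ell_n=\epsilon\,\mathbb E|S_{\tau_n}| .
\]
By Lemma~\ref{lem:Theta}, $\ell_n$ is comparable to $\min\{h/\epsilon,\sqrt h\}$. In particular $\ell_n\to0$ and $h=o(\ell_n)$. With this notation,
\begin{equation}\label{eq:rewrite}
\begin{aligned}
\mathcal E_n(u)&=\frac2{C_1\sqrt\pi}\,\frac1{\ell_n}\int u(x)\cdot\sigma u(y)\,d\pi_n,\\
E(u)&=\frac2{\sqrt\pi}\sum_{i<j}\sigma_{ij}\int_{\Sigma_{ij}}\rho^2d\Hm^{k-1}.
\end{aligned}
\end{equation}

\subsection{A Gaussian interpolation}
Let $\mathcal N$ be the standard normal distribution function. For $\theta\in(0,1]$ and $\lambda=\mathcal N(a)\in(0,1)$ define
\[
\Phi_\theta(\lambda)=\frac1\pi\int_0^\beta\frac{e^{-a^2(1+b^2)/2}}{1+b^2}\,db,\qquad\beta=\sqrt{\frac\theta{2-\theta}},
\]
and let $\Phi_\theta(0)=\Phi_\theta(1)=0$. This is Owen's formula~\cite{Ow} for the probability that $Z_1\le a<Z_2$, where $Z_1,Z_2$ are standard normal with correlation $1-\theta$. We only need the following facts.

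\begin{lemma}\label{lem:Phi}
The function $\Phi$ is nonnegative and of class $C^1$ on $(0,1]\times[0,1]$, with $|\partial_\lambda\Phi_\theta|\le1$ and $\Phi_1(\lambda)=\lambda(1-\lambda)$. The functions $W_\theta=\partial_\theta\Phi_\theta$ and $G_\theta=-\partial_\lambda^2\Phi_\theta$ are continuous and positive on $(0,1)$, and
\[
\int_0^1\sqrt{W_\theta G_\theta}\,d\lambda=\frac1{\sqrt{2\pi}}\qquad\text{for every }\theta\in(0,1].
\]
\end{lemma}

\begin{proof}
Differentiation gives
\[
\partial_\lambda\Phi_\theta=1-2\mathcal N(\beta a),\qquad G_\theta=2\beta e^{(1-\beta^2)a^2/2},\qquad W_\theta=\frac{e^{-(1+\beta^2)a^2/2}}{2\pi\sqrt{\theta(2-\theta)}} .
\]
The first derivatives extend continuously to $\lambda\in\{0,1\}$, and $\partial_\lambda\Phi_1=1-2\lambda$. Moreover $W_\theta G_\theta=e^{-\beta^2a^2}/(\pi(2-\theta))$. The integral therefore equals $(\pi(2-\theta)(1+\beta^2))^{-1/2}=(2\pi)^{-1/2}$.
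\end{proof}

\subsection{Sparse random geometric graphs}
The next proposition contains all that Theorems~\ref{thm:main} and~\ref{thm:nonlocal} require of the data. It is proved in Section~\ref{sec:sparse}. It does not involve the step size, which is why the null set in these theorems does not depend on $(h_n)$.

\begin{proposition}\label{prop:graph}
Assume~\eqref{eq:scaling}. Almost surely there are sets $V_n^*\subset V_n$ with $\nu_n(V_n^*)\to1$ such that the following statements hold along every subsequence.
\begin{enumerate}[(a)]
\item If $x_n\in V_n$, $x_n\to x$ and $\operatorname{dist}(x_n,V_n^*)=O(\epsilon)$, then $d_n(x_n)\to C_1\rho(x)$ and
\[
\frac1{n\epsilon^k}\sum_{y\in V_n}\delta_{(y-x_n)/\epsilon}\to\rho(x)\,\Hm^k|_{T_xM}\qquad\text{vaguely on }\R^d .
\]
\item If $F_n:M\times\R^d\to\mathbf C$ converges locally uniformly to a continuous function $F$, and $|F_n(x,z)|\le C(1+|z|^2)$, then
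\[
\int\Big|\frac1n\sum_yw_n(x,y)F_n(x,z)-C_1\rho(x)\int_{T_xM}p(z)F(x,z)\,dz\Big|\,d\nu_n(x)\to0 .
\]
\item If $f_n:V_n\to[0,1]$ and $\sup_n\TV_n(f_n)<\infty$, then $(f_n)$ is precompact in $TL^1(M)$ and its limit points belong to $BV(M)$.
\item Let $f_n$ be as in (c), with $f_n\to f$. Let $K\ge0$ be lower semicontinuous on $TM$. Let $K_n:V_n\times V_n\to[0,\infty)$ satisfy $\liminf K_n(x_n,y_n)\ge K(x,z)$ whenever, along a subsequence, $x_n\in V_n^*$, $x_n\to x$ and $(y_n-x_n)/\epsilon\to z$. Then
\begin{multline*}
\liminf_n\frac1{n^2\epsilon^{k+1}}\sum_{x,y\in V_n}K_n(x,y)|f_n(y)-f_n(x)|\\
\ge\int_M\rho^2(x)\int_{T_xM}K(x,z)\,|z\cdot\mathbf n_f(x)|\,dz\,d|Df|(x).
\end{multline*}
\end{enumerate}
\end{proposition}

We record two consequences. Item (b) with $F_n=1$ gives
\begin{equation}\label{eq:degrees}
\int|d_n-C_1\rho|\,d\nu_n\to0 .
\end{equation}
Thus $\mu_n\to\mu$ weakly, and a bounded sequence tends to zero in $L^1(\mu_n)$ if and only if it does so in $L^1(\nu_n)$. Item (b) with $F_n=|z|^2$ shows that $\Dir_n(\phi)$ is bounded for Lipschitz $\phi$. We apply this to the coordinate functions and use $1-e^{-t\Delta_n}\le t\Delta_n$ to get
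\begin{equation}\label{eq:second}
\mathbf E|Y_t-Y_0|^2\le Ct\qquad\text{for all }t>0 .
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Sparse graphs}\label{sec:sparse}
Choose $j_0\ge2$ with $\eta(4/j_0)>0$, and fix an integer $j\ge j_0$. In Lemmas~\ref{lem:hist}--\ref{lem:ext}, constants may depend on $j$ and $n$ is large. We set
\[
s=\epsilon/j,\qquad N=1/s,\qquad R=j^2,\qquad\mathsf d=d_M/s,
\]
where $d_M$ is the geodesic distance. Balls $B(a,r)$ and diameters refer to $\mathsf d$. All balls below have radius $O(\sqrt N)$, that is, geodesic radius $o(1)$. On them, normal coordinates are uniformly bi-Lipschitz.

Let $\Lambda\subset M$ be a deterministic maximal $1$-separated set, and let $(Q_a)_{a\in\Lambda}$ be its Voronoi partition. Then $B(a,\frac12)\subset Q_a\subset\overline B(a,1)$ and $cs^k\le\nu(Q_a)\le Cs^k$. We make $\Lambda$ a graph of bounded degree by joining $a$ and $b$ if $0<\mathsf d(a,b)\le R$. Note that $\mathsf d(a,b)\le2$ if the closures of $Q_a$ and $Q_b$ meet. Define
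\[
Z_a=\frac{\nu_n(Q_a)}{\nu(Q_a)},\qquad D_a=\int\epsilon^{-k}\eta\Big(\frac{(|y-a|-s)_+}\epsilon\Big)d\nu_n(y).
\]
Then $d_n\le D_a$ on $V_n\cap Q_a$. We call $a$ \emph{bad} if
\[
Z_a>1+\tfrac1j,\qquad\text{or}\qquad Z_a<1-\tfrac1j,\qquad\text{or}\qquad D_a>\mathbb ED_a+\tfrac1j,
\]
and \emph{good} otherwise. A vertex is \emph{regular} if there is no bad vertex within distance $R$ of it. An edge is regular if both its ends are.

For $\Lambda'\subset\Lambda$, each of the sums $\sum_{a\in\Lambda'}Z_a$ and $\sum_{a\in\Lambda'}D_a$ has the form $\int\psi\,d\nu_n$ with $0\le\psi\le Cs^{-k}$ and $\int\psi\,d\nu\le C|\Lambda'|$. For the second sum this follows from~\eqref{eq:tail}. Bernstein's inequality yields
\begin{equation}\label{eq:bernstein}
\mathbb P(\text{all }a\in\Lambda'\text{ are bad for the same reason})\le3\exp(-c\,ns^k|\Lambda'|).
\end{equation}

\begin{lemma}\label{lem:hist}
Let $Z=\sum_aZ_a\one_{Q_a}$. Almost surely, $\|Z-1\|_{L^2(\nu)}\to0$.
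\end{lemma}

\begin{proof}
Since $n\nu(Q_a)\ge1$, Chernoff's bound gives $\mathbb P(Z_a>\log n)\le(e/\log n)^{\log n}\le n^{-3}$. As $|\Lambda|\le n$, almost surely $Z\le\log n$ for large $n$. The random variable $\|\min\{Z,\log n\}-1\|_{L^2(\nu)}^2$ has mean at most $|\Lambda|/n\to0$. It changes by at most $4\log n/n$ when one data point is moved. By McDiarmid's inequality, it exceeds its mean by $t$ with probability at most $\exp(-cnt^2/\log^2n)$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

Let $2^{l_*}$ be the largest power of two not exceeding $\sqrt N$, and let $\delta_n=(ns^k)^{-1/2}\to0$. We call $S\subset\Lambda$ \emph{$L$-thick} if
\[
|S\cap B(a,r)|\ge\frac r{4R+6}\qquad\text{for all }a\in S\text{ and }1\le r\le L .
\]
Every set is $1$-thick.

\begin{lemma}\label{lem:peierls}
Almost surely, the following holds for large $n$. If $0\le l\le l_*$ and $S$ is $2^l$-thick, then at most $\delta_n(|S|+2^{-lk}N^k)$ bad vertices lie within distance $2R$ of $S$.
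\end{lemma}

\begin{proof}
We first count the $2^l$-thick sets $S$ with $|S|=m$. Let $\Lambda_0=\Lambda$, and let $\Lambda_i$ be a maximal $2^i$-separated subset of $\Lambda_{i-1}$. Give each point of $\Lambda_{i-1}$ a parent in $\Lambda_i$ at distance at most $2^i$. Each point has at most $C$ children. Let $S_i\subset\Lambda_i$ be the set of ancestors of points of $S$.

Let $i\le l$ and $a\in S_i$. Some point of $S$ is within distance $2^{i+1}$ of $a$, so $B(a,2^{i+2})$ contains at least $c2^i$ points of $S$. For fixed $i$ these balls have bounded overlap. Hence $|S_i|\le Cm2^{-i}$. There are at most $2^{|\Lambda_l|}$ choices for $S_l$. Given $S_i$, there are at most $2^{C|S_i|}$ choices for $S_{i-1}$. The number of sets $S$ is thus at most $e^{Ct}$, where $t=m+2^{-lk}N^k$.

At most $Cm$ vertices lie within distance $2R$ of $S$. If more than $\delta_nt$ of them are bad, then at least $\delta_nt/3$ of them are bad for the same reason. By~\eqref{eq:bernstein}, this has probability at most $3\cdot2^{Cm}\exp(-c\sqrt{ns^k}\,t)$. We sum over $S$, $m$ and $l$. Since $ns^k\to\infty$, $t\ge m+N^{k/2}$ and $\sqrt{ns^k}N^{k/2}=\sqrt n$, the total is at most $C(\log n)e^{-c\sqrt n}$. This is summable in $n$.
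\end{proof}

For $A\subset\Lambda$, let $\partial A$ be the set of edges between $A$ and $\Lambda\setminus A$. We split it into its regular part $\partial_\reg A$ and its irregular part $\partial_\irr A$.

\begin{lemma}\label{lem:clean}
Almost surely, for large $n$ and every $A\subset\Lambda$ there is $A'\subset\Lambda$ such that $\partial A'\subset\partial A$ and
\[
s^{k-1}|\partial_\irr A'|+s^k|A\triangle A'|\le C(\delta_n+\sqrt s)\big(1+s^{k-1}|\partial_\reg A|\big).
\]
\end{lemma}

\begin{proof}
Let $\mathsf bA$ be the set of vertices of $A$ that have a neighbor outside $A$. Then $|\mathsf bA|\le|\partial A|$. Let $1\le L\le\sqrt N$.

Step 1. If $A$ has diameter at most $L$, then $|A|\le CL|\partial A|$.

Let $U=\bigcup_{a\in A}Q_a$, and use normal coordinates around a point of $A$, scaled by $1/s$. A ray that starts in $U$ and runs in the first coordinate direction meets the boundary of $U$ within length $CL$. A boundary point is within distance $1$ of a vertex in $A$ and of a vertex outside $A$, hence within distance $1$ of $\mathsf bA$. So $U$ is covered by $|\mathsf bA|$ cylinders of volume at most $CL$.

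Step 2. If all connected components of $A$ and of $\Lambda\setminus A$ have diameter at least $L$, then $\mathsf bA$ is $L$-thick.

Let $a\in\mathsf bA$ and let $b\notin A$ be a neighbor of $a$. The components of $a$ and of $b$ both reach distance $L/2$ from $a$. For $R<t\le L/2$, they therefore both meet the annulus $\{|\mathsf d(a,\cdot)-t|\le R\}$. This annulus is connected because $k\ge2$. The centers of the cells that meet it thus form a connected subgraph, which meets both $A$ and its complement. Hence there is $a'\in\mathsf bA$ with $|\mathsf d(a,a')-t|\le R+1$. For $r\le L$, let $t$ run over the positive multiples of $2R+3$ up to $r/2$. Together with $a$, we obtain $1+\lfloor r/(4R+6)\rfloor$ distinct points of $\mathsf bA\cap B(a,r)$.

Step 3. Construction of $A'$.

Let $A_0=A$. For $0\le l<l_*$ we obtain $A_{l+1}$ from $A_l$ in two moves. First we remove all components of diameter less than $2^{l+1}$. Then we add all components of the new complement of diameter less than $2^{l+1}$. Each move deletes the boundaries of the affected components, which are disjoint, and creates no boundary edge. With Step 1 we get
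\[
\partial A_{l+1}\subset\partial A_l,\qquad|A_l\triangle A_{l+1}|\le C2^l|\partial A_l| .
\]
By Step 1, every added component has nonempty boundary, so it is adjacent to a component that survived the first move. Hence all components of $A_{l+1}$ and of its complement have diameter at least $2^{l+1}$. By Step 2, $\mathsf bA_l$ is $2^l$-thick for all $l\le l_*$.

An irregular edge of $\partial A_l$ has its end in $A_l$ within distance $2R$ of a bad vertex. Lemma~\ref{lem:peierls} gives $|\partial_\irr A_l|\le C\delta_n(|\partial A_l|+2^{-lk}N^k)$. We absorb the irregular edges on the right and use $\partial A_l\subset\partial A$ to find
\[
|\partial_\irr A_l|\le C\delta_n\big(|\partial_\reg A|+2^{-lk}N^k\big).
\]
Set $A'=A_{l_*}$. Since $2^{-l_*k}N^k\le CN^{k/2}\le CN^{k-1}$, the bound on $\partial_\irr A'$ follows. Finally,
\[
|A\triangle A'|\le C\sum_{l<l_*}2^l\big(|\partial_\reg A|+\delta_n2^{-lk}N^k\big)\le C\sqrt N|\partial_\reg A|+C\delta_nN^k .\qedhere
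\]
\end{proof}

For $f:V_n\to[0,1]$, let $\bar f(a)$ be the mean of $f$ over $V_n\cap Q_a$, or zero if this set is empty. We identify functions on $\Lambda$ with functions on $M$ that are constant on the cells.

\begin{lemma}\label{lem:ext}
Almost surely there are $\alpha_n\to0$ with the following properties for large $n$. The union of the irregular cells has $\nu_n$-measure at most $\alpha_n$. For every $f:V_n\to[0,1]$ there is $g:\Lambda\to[0,1]$ such that
\begin{gather}
|g(a)-g(b)|\le|\bar f(a)-\bar f(b)|\qquad\text{for every edge }ab,\label{eq:ext1}\\
s^{k-1}\sum_{ab\ \mathrm{irregular}}|g(a)-g(b)|+\int|f-g|\,d\nu_n\le\alpha_n(1+\TV_n(f)),\label{eq:ext2}\\
s^{k-1}\sum_{\mathrm{all\ edges}\ ab}|g(a)-g(b)|\le C(1+\TV_n(f)).\label{eq:ext3}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:peierls} with $S=\Lambda$ and $l=0$, the irregular cells have total $\nu$-measure at most $C\delta_n$. Lemma~\ref{lem:hist} then gives the first claim.

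For good $a,b$ with $\mathsf d(a,b)\le2$, possibly equal, let $o(a,b)$ be the mean of $|f(x)-f(y)|$ over $x\in V_n\cap Q_a$ and $y\in V_n\cap Q_b$. Such points are at distance at most $4s$, and $\eta(4/j)>0$. Hence $s^{k-1}\sum o(a,b)\le C\TV_n(f)$. If $ab$ is a regular edge, all cells that meet a shortest geodesic from $a$ to $b$ are good. They contain a chain of bounded length from $a$ to $b$ with steps at most $2$. Therefore
\begin{equation}\label{eq:coarse}
s^{k-1}\sum_{ab\ \mathrm{regular}}|\bar f(a)-\bar f(b)|+\frac1s\sum_{a\ \mathrm{good}}\int_{Q_a}|f-\bar f|\,d\nu_n\le C\TV_n(f).
\end{equation}
Apply Lemma~\ref{lem:clean} to the finitely many sets $A_t=\{\bar f>t\}$, and let $g=\int_0^1\one_{A_t'}\,dt$. The inclusions $\partial A_t'\subset\partial A_t$ give~\eqref{eq:ext1}. We integrate the estimate of Lemma~\ref{lem:clean} in $t$ and use~\eqref{eq:coarse} to get
\[
s^{k-1}\sum_{ab\ \mathrm{irregular}}|g(a)-g(b)|+s^k\sum_a|g(a)-\bar f(a)|\le C(\delta_n+\sqrt s)(1+\TV_n(f)).
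\]
Good cells satisfy $\nu_n(Q_a)\le Cs^k$, and the bad cells have vanishing total $\nu_n$-measure. Together with~\eqref{eq:coarse} and~\eqref{eq:ext1}, this gives~\eqref{eq:ext2} and~\eqref{eq:ext3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
We fix a realization for which Lemmas~\ref{lem:hist} and~\ref{lem:ext} hold for all $j\ge j_0$. We choose $j_n\to\infty$ so slowly that, with $j=j_n$, the conclusions of Lemma~\ref{lem:ext} hold for large $n$, and $\alpha_n$, $\|Z-1\|_{L^2(\nu)}$ and $j_n\epsilon$ tend to zero. Estimate~\eqref{eq:ext3} will be used only for $j=j_0$. Let $V_n^*$ be the set of data points in regular cells for $j=j_n$. Then $\nu_n(V_n^*)\to1$.

Item (a). Take $j=j_n$. The cells have size $o(\epsilon)$. Since $Rs=j_n\epsilon$, all cells at Euclidean distance $O(\epsilon)$ from $x_n$ are good for large $n$, so $Z_a=1+o(1)$ on them. Hence the blow-ups of $\nu_n$ and of $\nu$ around $x_n$ have the same vague limit, which is $\rho(x)\Hm^k|_{T_xM}$. By~\eqref{eq:wp} this gives $\liminf d_n(x_n)\ge C_1\rho(x)$. If $x_n\in Q_{a_n}$, we also have $d_n(x_n)\le\mathbb ED_{a_n}+1/j_n$. The right-hand side tends to $C_1\rho(x)$, by~\eqref{eq:tail} and because $\eta$ is continuous almost everywhere.

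Item (b). Take $j=j_0$. For $U\subset V_n$ let $Z^U=\nu_n(U\cap Q_a)/\nu(Q_a)$ on $Q_a$. Schur's test and~\eqref{eq:tail} give
\begin{align*}
\int_{U\times V_n}(1+|z|^2)\one_{|z|\ge r}\,d\omega_n&\le\iint H_r(x,y)Z^U(x)Z(y)\,d\nu(x)\,d\nu(y)\\
&\le\vartheta(r)\|Z^U\|_{L^2(\nu)}\|Z\|_{L^2(\nu)} .
\end{align*}
With $U=V_n$, this shows that the pairs with $|z|\ge r$ contribute at most $C\vartheta(r)$. Since $Z^U\le\min\{Z^U,2\}+|Z-1|$, we have $\|Z^U\|_{L^2(\nu)}\le\sqrt{2\nu_n(U)}+o(1)$. With $r=0$ and $U=V_n\setminus V_n^*$, we see that the points $x\notin V_n^*$ contribute $o(1)$. On $V_n^*$, the sum over $|z|<r$ converges uniformly to the corresponding integral, by (a) and the compactness of $M$. We conclude by letting $r\to\infty$.

Item (c). Let $g_n$ be given by Lemma~\ref{lem:ext} for $f_n$, with $j=j_0$ or with $j=j_n$. By~\eqref{eq:ext2} and Lemma~\ref{lem:hist}, $\int|f_n-\phi|\,d\nu_n-\int|g_n-\phi|\,d\nu\to0$ for every $\phi\in C(M)$. In view of~\eqref{eq:TL},
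\begin{equation}\label{eq:equiv}
f_n\to f\text{ in }TL^1(M)\quad\Longleftrightarrow\quad g_n\to f\text{ in }L^1(M).
\end{equation}
Now take $j=j_0$. Let $(\varphi_a)$ be a partition of unity subordinate to the balls $B(a,2)$ with $|\nabla\varphi_a|\le C/s$, and let $\tilde g_n=\sum_ag_n(a)\varphi_a$. On $Q_a$, the quantity $|\tilde g_n-g_n|+s|\nabla\tilde g_n|$ is at most $C\sum_b|g_n(a)-g_n(b)|$, where $b$ runs over the neighbors of $a$. By~\eqref{eq:ext3}, $\tilde g_n$ is bounded in $W^{1,1}(M)$ and $\tilde g_n-g_n\to0$ in $L^1(M)$. Compactness in $BV(M)$ gives (c).

Item (d). Take $j=j_n$. Let $\phi\in C_c^\infty(TM)$ satisfy $|\phi|<\rho^2K$ on its support, and put
\[
I_n=\frac1\epsilon\int_M\int_{T_xM}\phi(x,z)\big(g_n(\exp_x\epsilon z)-g_n(x)\big)\,dz\,d\volm(x).
\]
Let $\mathsf g_t$ be the geodesic flow on $TM$ and $\mathcal X$ its generator. The flow preserves $dz\,d\volm$ by Liouville's theorem. With~\eqref{eq:equiv} we get
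\begin{align*}
I_n=\int_{TM}g_n(x)\,\frac{\phi\circ\mathsf g_{-\epsilon}-\phi}\epsilon\ \longrightarrow\ &-\int_{TM}f(x)\,\mathcal X\phi\\
&=\int_M\int_{T_xM}\phi(x,z)\,z\cdot\mathbf n_f(x)\,dz\,d|Df|(x).
\end{align*}
The last identity is clear for smooth $f$ and extends to $BV(M)$ by approximation.

To bound $I_n$ from above, we substitute $y=\exp_x\epsilon z$ and split the integral over the sets $Q_a\times Q_b$. As $j_n\to\infty$ and $\phi$ has compact support, only edges $ab$ contribute. Let $\phi_{ab}$ be the supremum of $|\phi(x,\epsilon^{-1}\exp_x^{-1}y)|$ over $Q_a\times Q_b$. The contribution of the ordered pair $(a,b)$ is at most
\begin{equation}\label{eq:pair}
(1+o(1))\,\epsilon^{-k-1}\phi_{ab}\volm(Q_a)\volm(Q_b)\,|g_n(a)-g_n(b)| .
\end{equation}
We have $\volm(Q_a)\le Cs^k$ with $C$ independent of $j$, and $\epsilon^{-k-1}s^{2k}\le s^{k-1}$. So the irregular edges contribute $o(1)$ by~\eqref{eq:ext2}. If $ab$ is regular, then $Q_a$ contains $(1+o(1))n\rho(a)\volm(Q_a)$ data points, all of them in $V_n^*$, and likewise for $Q_b$. By~\eqref{eq:ext1}, the quantity~\eqref{eq:pair} is then at most
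\[
\frac1{n^2\epsilon^{k+1}}\sum_{x\in V_n\cap Q_a}\ \sum_{y\in V_n\cap Q_b}\frac{(1+o(1))\,\phi_{ab}}{\rho^2(a)}\,|f_n(x)-f_n(y)| ,
\]
with $o(1)$ uniform in $a$ and $b$. For large $n$, the coefficient in this sum never exceeds $K_n(x,y)$. Otherwise, along a subsequence of violations, $(x,(y-x)/\epsilon)$ would converge to a point in the support of $\phi$ at which $|\phi|\ge\rho^2K$. Hence $\lim I_n$ is at most the left-hand side in (d).

It remains to take the supremum over $\phi$. The function $\rho^2K$ is an increasing limit of nonnegative functions in $C_c(TM)$. The sign of $z\cdot\mathbf n_f(x)$ is a limit in $L^1_{\mathrm{loc}}(dz\,d|Df|)$ of smooth functions with values in $[-1,1]$. The supremum is therefore the right-hand side in (d).
\end{proof}

Until the end of Section~\ref{sec:nonlocal} we fix a realization for which Proposition~\ref{prop:graph} holds. All statements below apply to subsequences as well.

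\subsection{The lower bound for two classes}
For $a,b\in[0,1]$ let $J(a,b)=a(1-b)+b(1-a)$. Then $|a-b|\le J(a,b)\le1$.

\begin{proposition}\label{prop:two}
Let $h_n\to0$ and $\tau_n\to\tau\in[0,\infty]$. Let $f_n:V_n\to[0,1]$ satisfy $\int J(f_n(x),f_n(y))\,d\pi_n\le C\ell_n$. Then $(f_n)$ is precompact in $TL^1(M)$. If $f_n\to\chi$, then $\chi\in BV(M,\{0,1\})$, and for every smooth $\zeta\ge0$
\begin{equation}\label{eq:two}
\liminf_n\frac1{\ell_n}\int\zeta(x)J(f_n(x),f_n(y))\,d\pi_n\ge C_1\int_M\zeta\rho^2\,d|D\chi| .
\end{equation}
\end{proposition}

\begin{proof}
Step 1. Limit points are indicator functions.

Let $T=h/2$ and $v_t=e^{-t\Delta_n}f_n$, so that $0\le v_t\le1$. Self-adjointness and conservation of mass give
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac12\int J(f_n(x),f_n(y))\,d\pi_n&=\langle v_T,1-v_T\rangle_n\\
&=\langle f_n,1-f_n\rangle_n+\langle f_n,(1-e^{-h\Delta_n})f_n\rangle_n .
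\end{aligned}
\end{equation}
Both terms in the last line are nonnegative. Since $\ell_n\to0$, every limit point of $(f_n)$ takes values in $\{0,1\}$.

Step 2. The case $\tau<\infty$.

We have $\pi_n\ge\tau_ne^{-\tau_n}\omega_n$ by~\eqref{eq:poisson}, and $\ell_n\le C\epsilon\tau_n$. So $\TV_n(f_n)$ is bounded, and Proposition~\ref{prop:graph}(c) applies. Let $x_n\in V_n^*$, $x_n\to x$ and $(y_n-x_n)/\epsilon\to z$. For $m\ge1$,
\[
n^2\epsilon^k\mu_n(x_n)q_n^m(x_n,y_n)=\frac1{(n\epsilon^k)^{m-1}}\sum_{x^1,\dots,x^{m-1}}\frac{\prod_{i=1}^m\epsilon^kw_n(x^{i-1},x^i)}{\prod_{i=1}^{m-1}d_n(x^i)},
\]
where $x^0=x_n$, $x^m=y_n$, and the sum is over vertices of positive degree. We restrict the sum to $|x^i-x_n|<r\epsilon$, use~\eqref{eq:wp} and Proposition~\ref{prop:graph}(a), and let $r\to\infty$. This shows that the lower limit of this expression is at least $C_1p^{*m}(z)$, the convolution being taken on $T_xM$. Hence Proposition~\ref{prop:graph}(d) applies with
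\[
K_n(x,y)=\zeta(x)\frac{n^2\epsilon^k\pi_n(x,y)}{\mathbb E|S_{\tau_n}|},\qquad K(x,z)=C_1\zeta(x)\sum_{m\ge1}c_mp^{*m}(z).
\]
Here $c_m=e^{-\tau}\tau^m/(m!\,\mathbb E|S_\tau|)$ if $\tau>0$. If $\tau=0$, then $c_1=C_1/C_3$ and $c_m=0$ for $m\ge2$. The kernel $K$ is lower semicontinuous by Fatou's lemma. In both cases $\sum_mc_m\int p^{*m}(z)|z\cdot\mathbf n|\,dz=1$ for every unit tangent vector $\mathbf n$. This proves~\eqref{eq:two}.

Step 3. A priori bounds and compactness for $\tau=\infty$.

From now on $\tau=\infty$. By Lemma~\ref{lem:Theta},
\begin{equation}\label{eq:ell}
\ell_n=(4+o(1))\sqrt{\kappa T/(2\pi)} .
\end{equation}
We have $\frac d{dt}\langle v_t,1-v_t\rangle_n=2\Dir_n(v_t)$, and $(1-e^{-t\Delta_n})^2\le1-e^{-h\Delta_n}$ for $t\le T$. Thus~\eqref{eq:identity} gives, for all $t\le T$,
\begin{equation}\label{eq:apriori}
\langle v_t,1-v_t\rangle_n+\|v_t-f_n\|_{L^2(\mu_n)}^2+\int_0^T\Dir_n(v_{t'})\,dt'\le C\sqrt h .
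\end{equation}
Fix $\theta\in(0,1]$ and write $v=v_{\theta T}$. Since $\Dir_n(v_t)$ is nonincreasing in $t$, we have $\Dir_n(v)\le C/(\theta\sqrt h)$. For every $\gamma>0$ it follows that
\begin{equation}\label{eq:jumps}
\frac1\epsilon\,\omega_n\big(|v(y)-v(x)|>\gamma\big)\le\frac{2\epsilon}{\gamma^2}\Dir_n(v)\le\frac C{\gamma^2\theta\sqrt{\tau_n}}\to0 .
\end{equation}

Let $\psi\in C_c((0,1))$ be nonnegative and not identically zero, and let $\Psi(\lambda)=\int_0^\lambda\psi$. Choose $\gamma>0$ with $\operatorname{supp}\psi\subset[2\gamma,1-2\gamma]$. If $|v(y)-v(x)|\le\gamma$ and $\Psi(v(y))\ne\Psi(v(x))$, then $\gamma\le v(x)\le1-\gamma$. By the Cauchy--Schwarz inequality, \eqref{eq:apriori} and~\eqref{eq:jumps},
\[
\TV_n(\Psi(v))\le\|\psi\|_\infty\big(2\Dir_n(v)\big)^{1/2}\mu_n(\gamma\le v\le1-\gamma)^{1/2}+o(1)\le C(\theta,\psi).
\]
Moreover $|\Psi(\lambda)-\Psi(1)\lambda|\le C\lambda(1-\lambda)$, so~\eqref{eq:apriori} gives $\Psi(v)/\Psi(1)-f_n\to0$ in $L^1(\mu_n)$, hence in $L^1(\nu_n)$. By Proposition~\ref{prop:graph}(c), $(f_n)$ is precompact with limit points in $BV(M)$. If $f_n\to\chi$, then also $\Psi(v)/\Psi(1)\to\chi$.

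Step 4. A Modica--Mortola bound at fixed time.

With the functions of Lemma~\ref{lem:Phi}, let
\[
B_\theta(\lambda,\lambda')=(\lambda'-\lambda)\int_\lambda^{\lambda'}G_\theta=(\lambda'-\lambda)\big(\partial_\lambda\Phi_\theta(\lambda)-\partial_\lambda\Phi_\theta(\lambda')\big)\ge0
\]
and, still with $v=v_{\theta T}$,
\[
\mathcal G_n(\theta)=\frac1{\sqrt T}\int\zeta\,W_\theta(v)\,d\mu_n+\frac{\sqrt T}{2\epsilon^2}\int\zeta(x)B_\theta(v(x),v(y))\,d\omega_n .
\]
We claim that for every $\theta\in(0,1]$
\begin{equation}\label{eq:MM}
\liminf_n\mathcal G_n(\theta)\ge2C_1\sqrt{\frac\kappa{2\pi}}\int_M\zeta\rho^2\,d|D\chi| .
\end{equation}
Let $\psi$ be as in Step 3, with $\psi<\sqrt{W_\theta G_\theta}$ on $(0,1)$. By uniform continuity near the support of $\psi$, there is $\gamma>0$ such that
\[
|\Psi(\lambda')-\Psi(\lambda)|^2\le W_\theta(\lambda)B_\theta(\lambda,\lambda')\qquad\text{if }|\lambda'-\lambda|\le\gamma .
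\]
Let $r>0$ and let $\Xi$ be a continuous tangent vector field with $|\Xi|\le1$. By Proposition~\ref{prop:graph}(a), uniformly for $x\in V_n^*$,
\[
\sum_yq_n(x,y)\,(\Xi(x)\cdot z)^2\,\one_{|z|<r}\le2\kappa+o(1).
\]
Let $\Omega_n=\{(x,y):x\in V_n^*,\ |z|<r\}$. We use the last bound to distribute the first term of $\mathcal G_n$ over the edges, and obtain
\begin{align*}
(1+o(1))\,\mathcal G_n(\theta)&\ge\int_{\Omega_n}\zeta(x)\Big(\frac{W_\theta(v(x))(\Xi(x)\cdot z)^2}{2\kappa\sqrt T}+\frac{\sqrt T}{2\epsilon^2}B_\theta(v(x),v(y))\Big)d\omega_n\\
&\ge\frac1{\epsilon\sqrt\kappa}\int_{\Omega_n}\zeta(x)\,|\Xi(x)\cdot z|\,|\Psi(v(y))-\Psi(v(x))|\,d\omega_n-o(1).
\end{align*}
In the second line we used the inequality of arithmetic and geometric means, and~\eqref{eq:jumps} for the pairs with $|v(y)-v(x)|>\gamma$. Now apply Proposition~\ref{prop:graph}(d) to $\Psi(v)/\Psi(1)$, with $K(x,z)=C_1\zeta(x)p(z)|\Xi(x)\cdot z|\one_{|z|<r}$, and let $r\to\infty$. Since $C_1\int p(z)(\Xi\cdot z)(z\cdot\mathbf n_\chi)\,dz=C_2\,\Xi\cdot\mathbf n_\chi$, this gives
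\[
\liminf_n\mathcal G_n(\theta)\ge\frac{C_2}{\sqrt\kappa}\,\Psi(1)\int_M\zeta\rho^2\,\Xi\cdot\mathbf n_\chi\,d|D\chi| .
\]
We take the supremum over $\Xi$ and $\psi$. As $C_2=2\kappa C_1$, Lemma~\ref{lem:Phi} yields~\eqref{eq:MM}.

Step 5. Integration in time.

The heat equation and a summation by parts give
\[
\frac d{d\theta}\int\zeta\,\Phi_\theta(v_{\theta T})\,d\mu_n=\int\zeta\,W_\theta(v)\,d\mu_n-T\langle\zeta\,\partial_\lambda\Phi_\theta(v),\Delta_nv\rangle_n=\sqrt T\,\mathcal G_n(\theta)-\mathcal R_n(\theta),
\]
where
\[
\mathcal R_n(\theta)=\frac T{2\epsilon^2}\int(\zeta(y)-\zeta(x))\,\partial_\lambda\Phi_\theta(v(y))\,(v(y)-v(x))\,d\omega_n .
\]
Since $|\partial_\lambda\Phi_\theta|\le1$, we have $|\mathcal R_n(\theta)|\le T\Dir_n(\zeta)^{1/2}\Dir_n(v_{\theta T})^{1/2}$. By~\eqref{eq:apriori}, $\int_0^1|\mathcal R_n|\,d\theta\le Ch^{3/4}$. We integrate over $[\theta_0,1]$, use $\Phi_{\theta_0}\ge0$, and let $\theta_0\downarrow0$. This gives
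\begin{equation}\label{eq:integrated}
\int\zeta\,v_T(1-v_T)\,d\mu_n\ge\sqrt T\int_0^1\mathcal G_n(\theta)\,d\theta-Ch^{3/4}.
\end{equation}
Given $Y_T$, the variables $f_n(Y_0)$ and $f_n(Y_h)$ are independent, and by reversibility both have mean $v_T(Y_T)$. Hence
\[
2\int\zeta\,v_T(1-v_T)\,d\mu_n=\mathbf E\big[\zeta(Y_T)J(f_n(Y_0),f_n(Y_h))\big].
\]
By the Cauchy--Schwarz inequality, \eqref{eq:second} and $J^2\le J$, replacing $\zeta(Y_T)$ by $\zeta(Y_0)$ changes the right-hand side by at most $C\sqrt{h\ell_n}\le Ch^{3/4}$. We divide by $\ell_n$. Then~\eqref{eq:two} follows from~\eqref{eq:ell}, \eqref{eq:MM}, \eqref{eq:integrated} and Fatou's lemma.
\end{proof}

\subsection{The mean displacement of the walk}

\begin{proposition}\label{prop:walk}
Let $h_n\to0$. For every unit vector $e\in\R^d$ and every smooth $\zeta\ge0$,
\[
\limsup_n\frac1{\ell_n}\int\zeta(x)\,|e\cdot(y-x)|\,d\pi_n\le\int_M\zeta\,d\mu .
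\]
In particular, $\int|y-x|\,d\pi_n\le C\ell_n$.
\end{proposition}

\begin{proof}
We may assume that $\tau_n\to\tau\in[0,\infty]$.

Step 1. The case $\tau=0$.

By the triangle inequality and the invariance of $\mu_n$, we have $\sum_{x,y}\mu_n(x)q_n^m(x,y)|y-x|\le m\int|y-x|\,d\omega_n\le Cm\epsilon$. So the terms with $m\ge2$ in~\eqref{eq:poisson} contribute $O(\epsilon\tau_n^2)$. By Proposition~\ref{prop:graph}(b), the term $m=1$ contributes at most $\epsilon\tau_n(C_3\int\zeta\rho^2d\volm+o(1))$. Since $\ell_n=(1+o(1))\epsilon\tau_nC_3/C_1$, the claim follows.

Step 2. Reduction to a martingale for $\tau>0$.

Let $\phi(x)=e\cdot x$, and consider the martingale
\[
m_t=\phi(Y_t)-\phi(Y_0)+\int_0^t\Delta_n\phi(Y_{t'})\,dt' .
\]
It satisfies $\mathbf Em_h^2=2h\Dir_n(\phi)\le Ch$. Let $\hat m_h$ be the same functional of the reversed path $t\mapsto Y_{h-t}$. As in~\cite{LZ}, the time integrals cancel in the difference:
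\[
\phi(Y_h)-\phi(Y_0)=\tfrac12(m_h-\hat m_h).
\]
By reversibility, the Cauchy--Schwarz inequality and~\eqref{eq:second},
\begin{equation}\label{eq:LZ}
\begin{aligned}
\mathbf E\big[\zeta(Y_0)|\phi(Y_h)-\phi(Y_0)|\big]&\le\tfrac12\mathbf E\big[(\zeta(Y_0)+\zeta(Y_h))|m_h|\big]\\
&\le\mathbf E\big[\zeta(Y_0)|m_h|\big]+Ch .
\end{aligned}
\end{equation}

Step 3. The limit of the martingale.

Fix $\xi>0$, and put
\[
F_n(z)=\tau_n\Big(e^{i\xi e\cdot z/\sqrt{\tau_n}}-1-\frac{i\xi e\cdot z}{\sqrt{\tau_n}}\Big),\qquad b_n(x)=\sum_yq_n(x,y)F_n(z).
\]
Then $|F_n|\le\xi^2|z|^2/2$, and $F_n$ converges locally uniformly. Let $e_x$ be the projection of $e$ onto $T_xM$. By Proposition~\ref{prop:graph}(b) and~\eqref{eq:degrees}, $\|b_n-b\|_{L^1(\mu_n)}\to0$, where
\[
b(x)=-\tau\mathsf a\big(\xi|e_x|/\sqrt\tau\big)\quad\text{if }\tau<\infty,\qquad b(x)=-\kappa\xi^2|e_x|^2\quad\text{if }\tau=\infty .
\]
Dynkin's formula for the pair $(Y_t,m_t)$ reads
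\[
\frac d{dt}\mathbf E_xe^{i\xi m_t/\sqrt h}=\frac1h\mathbf E_x\big[b_n(Y_t)e^{i\xi m_t/\sqrt h}\big].
\]
Since $b\le0$, variation of constants and stationarity give
\[
\int\big|\mathbf E_xe^{i\xi m_h/\sqrt h}-e^{b(x)}\big|\,d\mu_n(x)\le\|b_n-b\|_{L^1(\mu_n)}+\sup_{t\le h}\mathbf E|b(Y_t)-b(Y_0)| .
\]
The right-hand side tends to zero, by~\eqref{eq:second} and the continuity of $b$. We now apply~\eqref{eq:abs} to $m_h/\sqrt h$. Because $\mathbf Em_h^2\le Ch$, the integrand in $\xi$ is dominated by $C\min\{1,\xi^{-2}\}$. Therefore
\[
\lim_n\frac{\mathbf E[\zeta(Y_0)|m_h|]}{\sqrt h}=\int_M\zeta\,\frac2\pi\int_0^\infty\frac{1-e^{b}}{\xi^2}\,d\xi\,d\mu=\frac{2\Theta(\tau)}{C_1\sqrt\pi}\int_M\zeta\,|e_x|\,d\mu .
\]
The prefactor is the limit of $\ell_n/\sqrt h$, and $|e_x|\le1$. With~\eqref{eq:LZ} this proves the claim.
\end{proof}

\subsection{Discrete-to-local}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
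For $I\subset\{1,\dots,P\}$ we write $u^I=\sum_{i\in I}u^i$. Probability vectors $a,b\in\R^P$ satisfy
\begin{equation}\label{eq:cut}
J(a^I,b^I)=\sum_{l,m}a^lb^m|\one_I(l)-\one_I(m)|\le C\,a\cdot\sigma b .
\end{equation}

Compactness. Every subsequence has a further subsequence along which $\tau_n$ converges in $[0,\infty]$. By~\eqref{eq:rewrite} and~\eqref{eq:cut}, Proposition~\ref{prop:two} applies to each $u_n^I$. This gives (i), and shows that limit points of sequences with bounded energy belong to $BV(M,\{0,1\}^P)$.

$\Gamma$-$\liminf$. We pass to a subsequence that realizes the lower limit, which we may assume to be finite. We may also assume that $\tau_n$ converges, and that the measures on $M$ given by
\[
\lambda_n(U)=\frac1{\ell_n}\int_{U\times M}u_n(x)\cdot\sigma u_n(y)\,d\pi_n
\]
converge weakly to a measure $\lambda$. As in Baldo's work~\cite{Ba}, we use the distance from one class as a scalar phase variable. Fix $i$, and let $I_t=\{m:\sigma_{im}\le t\}$. The triangle inequality gives
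\[
\sigma_{lm}\ge|\sigma_{il}-\sigma_{im}|=\int_0^\infty|\one_{I_t}(l)-\one_{I_t}(m)|\,dt,
\]
so that $a\cdot\sigma b\ge\int_0^\infty J(a^{I_t},b^{I_t})\,dt$. Proposition~\ref{prop:two} yields the inequality of measures
\[
\lambda\ge C_1\rho^2\int_0^\infty|Du^{I_t}|\,dt .
\]
For $0\le t<\sigma_{ij}$ we have $i\in I_t$ and $j\notin I_t$, hence $|Du^{I_t}|\ge\Hm^{k-1}|_{\Sigma_{ij}}$. Thus $\lambda\ge C_1\sigma_{ij}\rho^2\Hm^{k-1}|_{\Sigma_{ij}}$ for all $i<j$. These measures are mutually singular, so $\lambda$ dominates their sum. By~\eqref{eq:rewrite}, this is (ii).

$\Gamma$-$\limsup$. Let $E(u)<\infty$. We choose a Borel representative of $u$ that assigns exactly one class to each point. The recovery sequence will be a small translate of $u$, selected by averaging.

Let $\Pi$ be the nearest point projection onto $M$, defined on a thin tubular neighborhood, and let $\tilde u=u\circ\Pi$. This is a partition of finite perimeter with interfaces $\Pi^{-1}(\Sigma_{ij})$. Let $\tilde{\mathbf n}$ be a unit normal to these interfaces, and let
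\[
\mathfrak m=\sum_{i<j}\sigma_{ij}\Hm^{d-1}|_{\Pi^{-1}(\Sigma_{ij})} .
\]
Let $\varphi_\delta$ be a standard mollifier on $\R^d$, with $\delta$ small. For $|\xi|<\delta$ and $x\in M$ put $u_\xi(x)=\tilde u(x-\xi)$. The restriction of $u_\xi$ to $V_n$ is a clustering.

Let $x,y\in M$ with $|x-y|\le\delta$. For almost every $\xi$, the triangle inequality for $\sigma$ bounds $u_\xi(x)\cdot\sigma u_\xi(y)$ by the sum of the costs $\sigma_{ij}$ of the jumps of $\tilde u$ on the segment from $x-\xi$ to $y-\xi$. Slicing in the direction $y-x$ gives
\begin{align*}
\int\varphi_\delta(\xi)\,u_\xi(x)\cdot\sigma u_\xi(y)\,d\xi&\le\int\!\!\int_0^1\varphi_\delta\big(x+t(y-x)-x'\big)\,dt\ |\tilde{\mathbf n}(x')\cdot(y-x)|\,d\mathfrak m(x')\\
&\le\int\varphi_\delta(x-x')\,|\tilde{\mathbf n}(x')\cdot(y-x)|\,d\mathfrak m(x')+C_\delta|y-x|^2 .
\end{align*}
After enlarging $C_\delta$, the resulting bound holds for all $x,y\in M$. We integrate it against $\pi_n/\ell_n$. The last term vanishes in the limit, by~\eqref{eq:second} and $h=o(\ell_n)$. To the first term we apply Proposition~\ref{prop:walk} for each $x'$. The bound $\int|y-x|\,d\pi_n\le C\ell_n$ justifies the reverse Fatou lemma, and we get
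\begin{equation}\label{eq:average}
\limsup_n\int\varphi_\delta(\xi)\,\mathcal E_n(u_\xi)\,d\xi\le\frac2{\sqrt\pi}\int\!\!\int_M\varphi_\delta(x-x')\rho^2(x)\,d\volm(x)\,d\mathfrak m(x').
\end{equation}
Write $x'=x_0+w$, with $x_0\in\Sigma_{ij}$ and $w$ normal to $M$ at $x_0$. On the relevant set $\{|w|\le\delta\}$ we have $d\Hm^{d-1}(x')=(1+O(\delta))\,dw\,d\Hm^{k-1}(x_0)$. Since the tangent and normal spaces span $\R^d$,
\[
\int_{(T_{x_0}M)^\perp}\int_M\varphi_\delta(x-x_0-w)\rho^2(x)\,d\volm(x)\,dw\to\rho^2(x_0)
\]
as $\delta\downarrow0$, uniformly in $x_0$. So the right-hand side of~\eqref{eq:average} tends to $E(u)$.

The average $\bar u_\delta=\int\varphi_\delta(\xi)u_\xi\,d\xi$ is continuous on $M$. It converges to $u$ in $L^1(M)$, because the maps $x\mapsto\Pi(x-\xi)$ converge to the identity in $C^1$. As $u_\xi^i$ takes values in $\{0,1\}$,
\[
\lim_n\int\varphi_\delta(\xi)\sum_i\int|u_\xi^i-\bar u_\delta^i|\,d\nu_n\,d\xi=2\sum_i\int\bar u_\delta^i(1-\bar u_\delta^i)\,d\nu=:r_\delta,
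\]
and $r_\delta\to0$ as $\delta\downarrow0$. For each $n$ and $\delta$, choose $\xi$ such that
\[
\mathcal E_n(u_\xi)+(r_\delta+\delta)^{-1/2}\sum_i\int|u_\xi^i-\bar u_\delta^i|\,d\nu_n
\]
is at most its mean with respect to $\varphi_\delta(\xi)d\xi$. Call the resulting clustering $u_{n,\delta}$. Then $\limsup_{\delta\downarrow0}\limsup_n\mathcal E_n(u_{n,\delta})\le E(u)$, and the $TL^1$-distance from $u_{n,\delta}$ to $u$ vanishes in the same iterated limit. A diagonal sequence, together with (ii), gives (iii).
\end{proof}

\subsection{Discrete-to-nonlocal}\label{sec:nonlocal}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Step 1. The Dirichlet energies.

Let $\Dir(g)=\kappa\int|\nabla g|^2d\mu$ for $g\in H^1(M)$. For smooth $\phi$, extended smoothly to $\R^d$ with compact support, Proposition~\ref{prop:graph}(b) with $F_n(x,z)=\epsilon^{-2}(\phi(x+\epsilon z)-\phi(x))^2$ gives $\Dir_n(\phi)\to\Dir(\phi)$.

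If $g_n:V_n\to[0,1]$ and $\Dir_n(g_n)$ is bounded, then so is $\TV_n(g_n)$, and $(g_n)$ is precompact. Suppose that $g_n\to g$, and let $\Xi$ be a continuous tangent vector field. We use Proposition~\ref{prop:graph}(d) with $K(x,z)=C_1p(z)|\Xi(x)\cdot z|$, and then the Cauchy--Schwarz inequality and item (b):
\begin{align*}
2\kappa C_1\int_M\rho^2\,\Xi\cdot dDg&\le\liminf_n\frac1\epsilon\int|\Xi(x)\cdot z|\,|g_n(y)-g_n(x)|\,d\omega_n\\
&\le\Big(2\kappa\int|\Xi|^2d\mu\Big)^{1/2}\liminf_n\big(2\Dir_n(g_n)\big)^{1/2}.
\end{align*}
By duality, $g\in H^1(M)$ and $\Dir(g)\le\liminf_n\Dir_n(g_n)$.

Step 2. Resolvents and semigroups.

Let $f_n:V_n\to[0,1]$ converge weakly to $f$. The function $g_n=(1+\Delta_n)^{-1}f_n$ takes values in $[0,1]$. It minimizes $\Dir_n(g)+\langle g,g-2f_n\rangle_n$, so $\Dir_n(g_n)$ is bounded. By Step 1, \eqref{eq:degrees} and the density of smooth functions in $H^1(M)$, every limit point of $(g_n)$ minimizes $\Dir(g)+\int g(g-2f)\,d\mu$. Hence $g_n\to(1+\kappa\Delta_{\rho^2})^{-1}f$ strongly. By induction, the same holds for all positive powers of the resolvents.

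On $[0,\infty)$, the functions $t\mapsto e^{-h_nt}$ converge uniformly to $e^{-ht}$. The latter is a uniform limit of polynomials in $(1+t)^{-1}$ without constant term. The spectral theorem in $L^2(\mu_n)$ and in $L^2(\mu)$ gives the convergence of the semigroups. The energies converge by~\eqref{eq:degrees}, since they pair a weakly convergent sequence with a strongly convergent one.
\end{proof}

\subsection{Optimality of the scaling}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
It suffices to argue along a deterministic subsequence on which $n\epsilon^k$ is bounded.

Step 1. Failure of the lower bound.

For $U\subset V_n$ let $\Cut(U)=\omega_n(U\times(V_n\setminus U))$. Let $A\subset M$ be a small geodesic ball. A blow-up at its boundary, with~\eqref{eq:tail} to control the tails, gives
\[
\frac1\epsilon\,\mathbb E\Cut(V_n\cap A)=\frac{n-1}{n\epsilon^{k+1}}\int_A\int_{M\setminus A}\eta(|z|)\,d\nu\,d\nu\to c_A:=\frac{C_3}2\int_{\partial A}\rho^2d\Hm^{k-1}.
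\]
We improve this cut by moving single vertices. For $x\in V_n\cap A$ put
\[
\gamma(x)=\frac1{n^2}\Big(\sum_{y\in V_n\setminus A}w_n(x,y)-\sum_{y\in V_n\cap A}w_n(x,y)\Big).
\]
Let $U_n'$ be the set of those $x$ with $\gamma(x)>0$ and $d_M(x,\partial A)\le\epsilon$, and let $U_n=(V_n\cap A)\setminus U_n'$. Almost surely $\one_{U_n}\to\one_A$ in $TL^1(M)$, and
\[
\Cut(U_n)\le\Cut(V_n\cap A)-\sum_{x\in U_n'}\gamma(x).
\]

Fix $t\in(0,1]$ with $\eta(2t)>0$, and a large $r>2$. With probability at least $c\epsilon^{k+1}$ we have $X_1\in A$, $d_M(X_1,\partial A)\le t\epsilon$, $X_2\notin A$ and $|X_1-X_2|\le2t\epsilon$. Given $X_1$ and $X_2$, the probability that no other point lies within distance $r\epsilon$ of $X_1$ is at least $c(r)>0$, because $n\epsilon^k$ is bounded. Conditionally on this, the sum $\sum_{i\ge3}\eta(|X_i-X_1|/\epsilon)$ has mean at most $C\vartheta(r)$. If $r$ is large, the sum is thus at most $\eta(2t)/2$ with conditional probability at least $\frac12$. When all this happens, $X_1\in U_n'$ and $\gamma(X_1)\ge cn^{-2}\epsilon^{-k}$. The $n-1$ events obtained by letting any $X_i$, $i\ge2$, play the role of $X_2$ are disjoint. Hence
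\[
\mathbb E\sum_{x\in U_n'}\gamma(x)\ge c\,n(n-1)\,\epsilon^{k+1}\,n^{-2}\epsilon^{-k}\ge c\epsilon .
\]
By Fatou's lemma, the event $\{\liminf_n\Cut(U_n)/\epsilon<c_A\}$ has positive probability. It is invariant under finite permutations of the data, so it has probability one by the Hewitt--Savage law.

Let $u_n$ give class $1$ to $U_n$ and class $2$ to its complement, and define $u$ from $A$ in the same way. Since $1-e^{-h\Delta_n}\le h\Delta_n$, we have $\pi_n(U_n\times(V_n\setminus U_n))\le\tau_n\Cut(U_n)$. If $\tau_n\to0$, then $\ell_n=(1+o(1))\epsilon\tau_nC_3/C_1$, and~\eqref{eq:rewrite} gives
\[
\liminf_n\mathcal E_n(u_n)\le\frac{4\sigma_{12}}{\sqrt\pi\,C_3}\liminf_n\frac{\Cut(U_n)}\epsilon<\frac{4\sigma_{12}}{\sqrt\pi\,C_3}\,c_A=E(u).
\]

Step 2. Failure of compactness.

Let $\eta$ have compact support, and let $\iota_n\le1$ be the fraction of isolated vertices. Then $\mathbb E\iota_n\ge(1-C\epsilon^k)^{n-1}\ge c$. By the reverse Fatou lemma and the Hewitt--Savage law, $\limsup_n\iota_n>0$ almost surely. Partition $M$ into $o(n)$ sets of vanishing diameter. In each set, group all but at most one of the isolated vertices into pairs. Let $u_n$ give class $1$ to one vertex of each pair, and class $2$ to all other vertices. Then $E_n^h(u_n)=0$ for every $h$. On the other hand,
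\[
\int|u_n^1-\phi|\,d\nu_n\ge\frac{\iota_n}2-o(1)\qquad\text{for every }\phi\in C(M).
\]
By~\eqref{eq:TL}, no subsequence along which $\iota_n$ stays away from zero converges in $TL^1(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G.~Alberti and G.~Bellettini. A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies. \emph{European J. Appl. Math.} 9 (1998), 261--284.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{AV} S.~Armstrong and R.~Venkatraman. Quantitative homogenization and large-scale regularity of Poisson point clouds. arXiv:2309.12900.

\bibitem{BL} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996), 259--281.

\bibitem{Ba} S.~Baldo. Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 67--90.

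\bibitem{BC} A.~Braides and M.~Caroccia. Asymptotic behavior of the Dirichlet energy on Poisson point clouds. arXiv:2203.16877.

\bibitem{BP} A.~Braides and A.~Piatnitski. Homogenization of ferromagnetic energies on Poisson random sets in the plane. \emph{Arch. Ration. Mech. Anal.} 243 (2022), 433--458.

\bibitem{Ca} M.~Caroccia. A compactness theorem for functions on Poisson point clouds. arXiv:2205.05465.

\bibitem{CGGK} J.~T. Cox, A.~Gandolfi, P.~S. Griffin and H.~Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.

\bibitem{EO} S.~Esedo\={g}lu and F.~Otto. Threshold dynamics for networks with arbitrary surface tensions. \emph{Comm. Pure Appl. Math.} 68 (2015), 808--864.

\bibitem{GTS} N.~Garc\'ia Trillos and D.~Slep\v{c}ev. Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.} 220 (2016), 193--241.

\bibitem{GGOB} Y.~van Gennip, N.~Guillen, B.~Osting and A.~L. Bertozzi. Mean curvature, threshold dynamics, and phase field theory on finite graphs. \emph{Milan J. Math.} 82 (2014), 3--65.

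\bibitem{Kr} F.~Kr\"amer. Weighted, multiphase, volume-preserving mean curvature flow as limit of the MBO scheme on manifolds. arXiv:2508.09064.

\bibitem{KL} F.~Kr\"amer and T.~Laux. An efficient volume-preserving MBO scheme for data clustering and classification. arXiv:2412.17694.

\bibitem{LL} T.~Laux and J.~Lelmi. Large data limit of the MBO scheme for data clustering: $\Gamma$-convergence of the thresholding energies. arXiv:2112.06737.

\bibitem{LL2} T.~Laux and J.~Lelmi. Large data limit of the MBO scheme for data clustering: convergence of the dynamics. arXiv:2209.05837.

\bibitem{LU} T.~Laux and A.~Ullrich. Median filter method for mean curvature flow using a random Jacobi algorithm. arXiv:2410.07776.

\bibitem{LZ} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{MvG} S.~Mercer and Y.~van Gennip. Uniform Sobolev inequalities on geometric graphs. arXiv:2607.16948.

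\bibitem{MKB} E.~Merkurjev, T.~Kosti\'c and A.~L. Bertozzi. An MBO scheme on graphs for classification and image processing. \emph{SIAM J. Imaging Sci.} 6 (2013), 1903--1930.

\bibitem{MBO} B.~Merriman, J.~K. Bence and S.~J. Osher. Motion of multiple junctions: a level set approach. \emph{J. Comput. Phys.} 112 (1994), 334--363.

\bibitem{MPPP} M.~Miranda Jr., D.~Pallara, F.~Paronetto and M.~Preunkert. Short-time heat flow and functions of bounded variation in $\R^N$. \emph{Ann. Fac. Sci. Toulouse Math.} 16 (2007), 125--145.

\bibitem{Mo} L.~Modica. The gradient theory of phase transitions and the minimal interface criterion. \emph{Arch. Ration. Mech. Anal.} 98 (1987), 123--142.

\bibitem{MN} E.~Mossel and J.~Neeman. Robust optimality of Gaussian noise stability. \emph{J. Eur. Math. Soc.} 17 (2015), 433--482.

\bibitem{MP} T.~M\"uller and M.~D. Penrose. Optimal Cheeger cuts and bisections of random geometric graphs. \emph{Ann. Appl. Probab.} 30 (2020), 1458--1483.

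\bibitem{Ne} J.~Neeman. Testing surface area with arbitrary accuracy. In \emph{Proceedings of the 46th ACM Symposium on Theory of Computing} (2014), 393--397.

\bibitem{Ow} D.~B. Owen. Tables for computing bivariate normal probabilities. \emph{Ann. Math. Statist.} 27 (1956), 1075--1090.

\end{thebibliography}

\end{document}
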